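# Two chords: a short proof that the disk minimizes the constant for products of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritsker and Ruscheweyh proved that the best constant $M_E$ in the inequality $\prod\|p_i\|_E\le M_E^n\|\prod p_i\|_E$ is at least $2$, with equality exactly when the polynomial hull of $E$ is a disk. We deduce both the bound and the uniqueness from one explicit inequality, proved directly from the definition of $M_E$. The proof needs only the Riemann mapping theorem, Riemann sums and power series.

## 1. The theorem and earlier work

Let $E\subset\mathbb C$ be compact, and write $\|p\|_E=\max_E|p|$. Let $M_E$ be the least constant such that

$$
\prod_i\|p_i\|_E\le M_E^{\,n}\,\Big\|\prod_i p_i\Big\|_E,\qquad n=\sum_i\deg p_i, \tag{1}
$$

for every finite family of nonzero complex polynomials. Put $M_E=\infty$ if there is no such constant. Clearly $M_E$ is unchanged when $E$ is translated, rotated or dilated.

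**Theorem** (Pritsker and Ruscheweyh [8, Theorem 2.5]). *If $E$ has at least two points, then $M_E\ge2$. Equality holds if and only if $\partial U\subset E\subset U$ for some closed disk $U$.*

The equality condition says that the complement of the unbounded component of $\mathbb C\setminus E$ is a closed disk. In [8] the set $E$ is assumed to have positive capacity. We do not need that assumption.

### The known proof

For a disk, Gelfond [2] proved $M_E\le e$, and Mahler [5] obtained the sharp constant $2$. The proof of the general theorem in [8] has four parts.

1. Pritsker's formula [7] expresses $M_E$ through the capacity and equilibrium measure of $E$.
2. The constant strictly decreases when a nonconvex polynomial hull is replaced by its convex hull. This uses Green functions, the Riesz representation of the logarithm of the farthest-point distance, and the unboundedness of the support of its Riesz measure.
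3. An argument of Solynin gives $M_E\ge2$. It bounds the farthest-point distance from below by the chord joining conformally antipodal boundary points.
4. A separate rigidity lemma settles the equality case. It uses Carathéodory's extension theorem, the maximum principle in two variables, the Julia–Wolff lemma and a difference-differential equation.

This is the only published proof I know of. The later version for potentials [9, Corollary 2.2] is deduced from it. The authors of [8] also mention, without details, a different uniqueness proof by Solynin for connected sets.

### What is new

We use **two** chords, placed symmetrically about Solynin's antipodal chord, and average their logarithmic lengths with the weights $\frac12(1\pm\sin mt)$. Moving the endpoints through an angle $\varepsilon$ costs $O(\varepsilon^2)$. The weights gain a term of order $\varepsilon$ unless the convex hull of $E$ is a disk.

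The result is the explicit bound (3) below. It gives the strict inequality at once, so parts 1, 2 and 4 are not needed. We use no equilibrium measures, no boundary values of conformal maps, and no result of [7] or [8].

Some ideas are borrowed. Passing to the convex hull comes from [8], and the case $\theta=\pi$ of Step 3 is Solynin's argument. The test zeros in Step 1 are the classical Fejér points. Varying the endpoint of an antipodal chord goes back to Landau and Toeplitz [4]; see [1, §3], where a first nonzero coefficient is also used. The related, weaker theorem that only disks among continua have diameter equal to twice their capacity is treated by Jenkins [3] and Pfluger [6].

## 2. Proof

We may assume $M_E<\infty$. Let $K$ be the convex hull of $E$, and let $\mathbb D$ be the open unit disk. By the Riemann mapping theorem there is a conformal bijection $f:\mathbb D\to\overline{\mathbb C}\setminus K$ with $f(0)=\infty$. After applying a similarity to $E$, we have

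$$
f(z)=\frac1z+az^k+O(z^{k+1}),\qquad k\ge1, \tag{2}
$$

where either $a\ne0$, or $f(z)=1/z$. In the latter case take $a=0$ and $k=1$. Replacing $E$ by $e^{i\beta}E$ and $f(z)$ by $e^{i\beta}f(e^{i\beta}z)$ for a suitable real $\beta$, we may assume $a\ge0$.

We shall show that

$$
\boxed{\ \log M_E\ \ge\ \Phi(\theta):=\log\Big(2\sin\frac\theta2\Big)+\frac a2\sum_{j=1}^k\sin j\theta\qquad(0<\theta<2\pi).\ } \tag{3}
$$

Write $z=re^{it}$ with $0<r<1$, and let $\langle\,\cdot\,\rangle$ denote the mean over $t\in[0,2\pi]$. Suppose that $g(z)=c\,(1+bz^m+O(z^{m+1}))$, with $m\ge1$, is holomorphic and has no zeros in $\mathbb D$. Then $g/c$ has a holomorphic logarithm $bz^m+\cdots$, and termwise integration gives

$$
\langle\log|g|\rangle=\log|c|,\qquad
\langle\sin mt\cdot\log|g|\rangle=-\tfrac12r^m\operatorname{Im}b. \tag{4}
$$

Finally, put
$$
d(w)=\max_{x\in E}|w-x|=\max_{x\in K}|w-x|.
$$
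The two maxima agree because disks are convex. The function $d$ is continuous, and $d\ge\frac12\operatorname{diam}E>0$.

**Step 1: test polynomials.** Apply (1) to the linear factors $x-w_j$, where $w_j=f(re^{2\pi ij/n})$ for $1\le j\le n$:

$$
\frac1n\sum_{j=1}^n\log d(w_j)\le\log M_E+\max_{x\in E}\frac1n\sum_{j=1}^n\log|w_j-x|.
$$

Fix $r$ and let $n\to\infty$. The function $\log|f(re^{it})-x|$ is continuous on $[0,2\pi]\times E$, so the Riemann sums on the right converge uniformly in $x$. Their limit is $-\log r$, by (4) applied to $g(z)=z(f(z)-x)$, which has no zeros and has $g(0)=1$. Hence

$$
\big\langle\log\big(r\,d(f(z))\big)\big\rangle\le\log M_E. \tag{5}
$$

**Step 2: chords.** Let $\delta(r)=\max_{|z|=r}\operatorname{dist}(f(z),K)$. For each $\varepsilon>0$, the map $f^{-1}$ takes the compact set $\{w:\operatorname{dist}(w,K)\ge\varepsilon\}\cup\{\infty\}$ to a compact subset of $\mathbb D$. So $\delta(r)\to0$ as $r\to1$. For $|z|=|\zeta|=r$, the triangle inequality gives

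$$
|f(z)-f(\zeta)|\le d(f(z))+\delta(r)\le e^{\eta(r)}\,d(f(z)),
\qquad \eta(r):=\frac{2\delta(r)}{\operatorname{diam}E}. \tag{6}
$$

**Step 3: averaging two chords.** Put $m=k+1$. For $|\lambda|=1$ and $\lambda\ne1$, the expansion (2) gives

$$
g_\lambda(z):=z\big(f(z)-f(\lambda z)\big)
=(1-\lambda^{-1})\Big(1-a(\lambda+\lambda^2+\dots+\lambda^k)z^m+O(z^{m+1})\Big).
$$

This function is holomorphic in $\mathbb D$. It has no zeros because $f$ is injective and $g_\lambda(0)\ne0$.

Let $u_\pm=\log|g_\lambda|$ with $\lambda=e^{\pm i\theta}$. By (6), both $u_+$ and $u_-$ are at most $\log(r\,d(f(z)))+\eta(r)$. The same is true of any convex combination of them, so

$$
\frac{1+\sin mt}{2}\,u_+(z)+\frac{1-\sin mt}{2}\,u_-(z)\le\log\big(r\,d(f(z))\big)+\eta(r). \tag{7}
$$

By (4),

$$
\langle u_\pm\rangle=\log\Big(2\sin\frac\theta2\Big),\qquad
\langle u_\pm\sin mt\rangle=\pm\frac{ar^m}{2}\sum_{j=1}^k\sin j\theta .
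$$

Taking means in (7) and using (5), we get

$$
\log\Big(2\sin\frac\theta2\Big)+\frac{ar^m}{2}\sum_{j=1}^k\sin j\theta\le\log M_E+\eta(r).
$$

Letting $r\to1$ proves (3).

**Step 4: conclusion.** We have

$$
\Phi(\pi)=\log2,\qquad
\Phi'(\pi)=\frac a2\sum_{j=1}^k(-1)^jj=\frac a2\,(-1)^k\Big\lceil\frac k2\Big\rceil .
$$

The first identity and (3) give $M_E\ge2$.

If $M_E=2$, then (3) shows that $\Phi$ has a maximum at $\pi$. So $\Phi'(\pi)=0$, which forces $a=0$. Thus $f(z)=1/z$ and $K=\overline{\mathbb D}$. Each point of the unit circle is an extreme point of $K=\operatorname{conv}E$, and therefore belongs to $E$. Hence $\partial\mathbb D\subset E\subset\overline{\mathbb D}$.

The converse is Mahler's argument [5]. Suppose that $\partial\mathbb D\subset E\subset\overline{\mathbb D}$. Take the $p_i$ to be monic, and let $w_1,\dots,w_n$ be the zeros of $p=\prod p_i$. By Jensen's formula,

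$$
\prod_i\|p_i\|_E\le\prod_{j=1}^n(1+|w_j|)\le2^n\prod_{j=1}^n\max(1,|w_j|)
=2^n\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|p(e^{it})|\,dt\Big)\le2^n\|p\|_E .
$$

So $M_E\le2$, and the proof is complete. ∎

**Remark.** The bound (3) is quantitative. For example, $E=[-2,2]$ has $f(z)=1/z+z$, and $\theta=2\pi/3$ gives $M_E\ge\sqrt3\,e^{\sqrt3/4}\approx2.67$. The true value is $3.2099\ldots$ (see [8]).
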